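\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{C\!\ell}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Ttop}{T^{\mathrm{top}}}

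\begin{document}
\title[Curved extended Poincar\'e structures]{Rigidity and local classification of\\ extended Poincar\'e structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extended Poincar\'e structures, distributions of Heisenberg type, Tanaka structures, spinors, rigidity}
\subjclass[2020]{58A30, 53C10, 53C17, 15A66}

\begin{abstract}
Let $V$ be a pseudo-Euclidean space of dimension $n\geq5$ and signature $s$, and let $\m=V+W$ be an extended translation algebra with $W$ an irreducible $\Cl(V)$-module. We determine all $\m$ for which every distribution with symbol $\m$ is locally flat. Besides the octonionic cases $n=7,8$, there are two infinite series: $(n,s)\equiv(0,6)$ and $(n,s)\equiv(7,7)$ modulo $8$, with $n\neq15$. For $n=15$ in the second series, the only non-flat structures are homogeneous under real forms of $\mathrm E_8$. In two further infinite series all structures are classified, as quotients of a flat model by one- or two-dimensional algebras of symmetries. The cohomology that contains the torsion need not vanish in the rigid cases, and flatness is forced by a quadratic Bianchi identity.
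\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a pseudo-Euclidean vector space with $n_+$ positive and $n_-$ negative directions. Put $n=n_++n_-$ and $s=n_+-n_-$, and let the product of $\Cl(V)$ satisfy $v^2=-(v,v)$. An \emph{extended translation algebra} is a graded Lie algebra $\m=\m_{-2}+\m_{-1}=V+W$, where $W$ is a $\Cl(V)$-module and
\[
([x,y],v)=b(v\cdot x,y)\qquad(x,y\in W,\ v\in V).
\]
Here $b$ is a nondegenerate form, symmetric or skew, such that the right side is skew in $x,y$. These brackets were classified by Alekseevsky and Cort\'es \cite{AC}. For definite $V$ and $b$ they are the algebras of Heisenberg type of Kaplan \cite{K}. We write $N=1$ when $W$ is irreducible.

Altomani and Santi \cite{AS} introduced the corresponding geometries, for $N=1$, under the name of \emph{extended Poincar\'e structures}.

\begin{definition}
A \emph{structure of type} $\m$ on a manifold $M$ is a smooth distribution $\D$ whose Levi form $\Lambda^2\D\to TM/\D$ is isomorphic at each point to the bracket of $\m$. It is \emph{flat} if it is locally isomorphic to the left-invariant distribution $W$ on the simply connected group $\N$ with Lie algebra $\m$. We call $\m$ \emph{rigid} if all structures of type $\m$ are flat.
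\end{definition}

The paper \cite{AS} computes the Tanaka prolongation $\g$ of $\m$, that is, the symmetry algebra of the flat structure. For $n\geq3$ it is finite dimensional. For $N=1$ and $n\geq5$ it has no positive part, except in some signatures with $n=7,8$, where it is of type $\mathrm F_4$ or $\mathrm E_6$. This leaves open which curved structures exist.

Answers were available when the geometry is contact or parabolic. That covers $n\leq4$ and the two exceptional cases just mentioned. Those two are rigid by Yamaguchi's results \cite{Y}, which include the flatness of Biquard's octonionic contact structures \cite{B}; see also \cite[\S4]{KT}. For general $n$, earlier work assumes additional data. Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV}, building on Moroianu and Semmelmann \cite{MS}, classify Riemannian foliations of Heisenberg type with a parallel horizontal Clifford structure; the space $\mathrm E_8/\mathrm{Spin}(15)$ appears in their list. Afeltra \cite{Af} constructs a connection from a metric and a system of Reeb fields.

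\smallskip
We assume nothing beyond the Levi form. Our main results, for $N=1$, are the following.

\smallskip
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$(n,s)$ mod $8$ & range & all structures of type $\m$\\
\hline
$(7,7)$ & $n\neq15$ & flat\\
$(7,7)$ & $n=15$ & flat, or $G/\mathrm{Spin}(V)$ with $G$ of type $\mathrm E_8$\\
$(0,6)$ & $n\geq8$ & flat\\
$(5,7)$ & $n\geq13$ & quotients of a flat model of corank $n+1$\\
$(4,6)$ & $n\geq12$ & quotients of a flat model of corank $n+2$\\
\hline
\end{tabular}
\end{center}
\smallskip

\noindent
Conversely, the first and third rows, together with $n=8$ and $s\equiv0$, give \emph{all} rigid algebras with $N=1$ and $n\geq5$ (Theorem \ref{main}). In the last two rows, germs of structures correspond bijectively to conjugacy classes of transversal subalgebras of a finite dimensional Lie algebra (Theorem \ref{quot}). This is analogous to the description of special symplectic connections by Cahen and Schwachh\"ofer \cite{CaS}. In the remaining signatures we decide rigidity but, apart from $n=12$ and $s\equiv0$, do not classify the non-flat structures. We do not treat $N>1$.

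The new rigidity is a nonlinear effect. For $n\equiv0$ and $n\geq16$, the algebras with $s\equiv0$ and $s\equiv6$ have the same complexification, and $H^2(\m,\g)$ is nonzero in degree $1$ for both. The first is not rigid, while the second is. To see such effects, we restrict the Bianchi identity to an extremal weight space of the torsion. It becomes a system of Jacobi identities for numbers $\sigma_{p,q}$ satisfying a Pascal-type recursion. Systems of this kind are familiar from the classification of graded filiform Lie algebras \cite{Mi}; ours can be solved directly.

\smallskip
Section \ref{s2} sets up the structure equations. Section \ref{s3}, the core of the argument, determines the torsion. Section \ref{s4} classifies the structures in the first three rows of the table, and Section \ref{s5} those in the last two. Section \ref{s6} constructs non-flat examples and completes the list of rigid algebras. Congruences on $n$ and $s$ are modulo $8$ unless stated otherwise.

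\section{The structure equations.}\label{s2}
\subsection{Clifford systems}
We also need brackets on half-spin modules, so we work with modules over the even Clifford algebra, as in \cite{C}. Bilinear forms on $W$ are regarded as maps $W\to W^*$.

\begin{definition}
A \emph{Clifford system} is a graded Lie algebra $\m=V+W$ with $([x,y],v)=\omega_v(x,y)$, such that $\beta_v\omega_v=-(v,v)\,\mathrm{Id}$ for some maps $\beta_v\colon W^*\to W$ linear in $v$.
\end{definition}

The rule $uv\mapsto\beta_u\omega_v$ makes $W$ a module over the even Clifford algebra, and the bracket is $\so(V)$-equivariant. The form $\omega_v$ is degenerate exactly for null $v$, so automorphisms act conformally on $V$. Hence the derivations of degree $0$ are
\[
\g_0=\so(V)+\R E+\h_0,
\]
where $E$ is the grading element and $\h_0$ annihilates $V$ and commutes with $\so(V)$; compare \cite[Theorem 2.3]{AS}. We put $\p=\m+\g_0$ and
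\[
Z=(\Lambda^2W^*)^{\so(V)}.
\]
Every $z\in Z$ satisfies $z\beta_u\omega_v=\omega_u\beta_vz$.

We call $\m$ \emph{basic} if $W^\C$ is the spin module and $n\equiv5,7$, a half-spin module and $n\equiv6$, or the sum $W^++W^-$ of the two half-spin modules and $n\equiv0,4$. The following facts about basic systems come from the classification of invariant forms in \cite{AC}.
\begin{itemize}
\item[--] $V$ occurs once in $\Lambda^2W^*$, so $\m^\C$ depends only on $n$.
\item[--] $\dim Z=2$ for $n\equiv4$, $\dim Z=1$ for $n\equiv5$, and $Z=0$ otherwise.
\item[--] For $n\equiv0,4$ we have $[W^\pm,W^\pm]=0$, and $\h_0$ is spanned by the volume element $\vol$. Otherwise $\h_0=0$.
\end{itemize}
A basic system is \emph{anisotropic} unless $n\equiv0,4$ and the subspaces $W^\pm$ are real. The extended translation algebras with $N=1$ in the table above are basic and anisotropic. Those with $(n,s)\equiv(0,0),(4,0)$ are basic and not anisotropic.

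\begin{lemma}\label{ext}
If $\m$ is basic and $n\equiv4,5$, then the forms in $\tilde V=V\oplus Z$ define a basic system $\tilde\m=\tilde V+W$, with $\dim\tilde V\equiv6$ and $V\perp Z$.
\end{lemma}
\begin{proof}
Restrict the complex basic system of dimension $n+\dim Z$ to a nondegenerate subspace of dimension $n$. The result is basic, hence isomorphic to $\m^\C$. The orthogonal complement consists of invariant forms, so it equals $Z^\C$. The quadratic form on $\tilde V$ is determined by the Pfaffian and its restriction to $V$, so it is real.
\end{proof}

\subsection{Monomials}
Computations with weights take place in the complexification. Let $\m$ be basic and $m=\lfloor n/2\rfloor$. The weights of $W$ are simple and of the form $(\pm\frac12,\dots,\pm\frac12)$, with $m$ \emph{places}. Its weight vectors are called \emph{monomials}. Two monomials \emph{agree} at a place if their weights have the same sign there. Their bracket is zero if they agree at two or more places. It is nonzero if they agree at exactly one place, or if $n$ is odd and they agree nowhere.

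We will use the following observation.
\begin{quote}
$(*)$ Given monomials $x,y$ and a set of $j\in\{5,6\}$ places, some choice of signs on this set agrees with each of $x,y$ at least twice, and disagrees with each at least $j-3$ times.
\end{quote}
Indeed, suppose $x$ and $y$ differ at $d$ of these places. Follow $x$ at $\lfloor d/2\rfloor$ of them and $y$ at the other $\lceil d/2\rceil$. Then disagree with both at exactly $j-3-\lfloor d/2\rfloor$ of the remaining places.

\begin{lemma}\label{mono}
Let $\m$ be basic and $m\geq7$.
\begin{enumerate}
\item If a bilinear map $\Phi$ on $V\times W$ satisfies $\cyc\Phi([x,y],w)=0$, then $\Phi=0$.
\item If $Z=0$, the kernel of $\Lambda^2W\to V$ is generated, as an $\so(V)$-module, by the $x\wedge y$ with $x,y$ monomials agreeing at two or more places.
\item If $Z=0$, the complex $\Lambda\m^*$, graded by $\deg W^*=1$ and $\deg V^*=2$, has no nonzero $2$-cocycles of degree $\geq3$, and $H^3(\m,\R)$ vanishes in degrees $\geq4$.
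\end{enumerate}
\end{lemma}
\begin{proof}
Given monomials $x,y$ and a weight vector $v\in V$, there are monomials $x',y'$ that commute with $x$ and $y$ and have $[x',y']=v$. To find them, reserve one place for the weight of $v$ and one to adjust the chirality, and choose $x'$ by $(*)$ on five others. This proves (1).

The quotient of $\Lambda^2W$ by the submodule in (2) has only weights with at most one nonzero entry. So it is a sum of trivial and vector representations, and it equals $V$.

All cases of (3) follow from (1) and the surjectivity of the bracket, except that of a cocycle $\Phi\in\Lambda^2W^*\otimes V^*$. On monomials as above, the cocycle condition reads
\[
\Phi(x,y,[x',y'])+\Phi(x',y',[x,y])=0.
\]
By (2), $\Phi(x,y,v)=c([x,y],v)$ for a bilinear form $c$. The same equation shows that $c$ is skew, so $\Phi$ is exact.
\end{proof}

\subsection{The curvature}
Let $\D$ be a structure of type $\m$. Locally there is a coframe $\theta+\eta$ with values in $V+W$, such that $\D=\ker\theta$ and $d\theta+\frac12[\eta,\eta]\equiv0$ modulo $\theta$. Add any $\g_0$-valued $1$-form $\varphi$, and put $\varpi=\theta+\eta+\varphi$. Then
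\[
d\varpi+\tfrac12[\varpi,\varpi]=\tfrac12\kappa(\theta+\eta,\theta+\eta),
\]
where $\kappa=\kappa_1+\dots+\kappa_4$ takes values in $\Lambda^2\m^*\otimes\p$ and $\kappa_j$ has degree $j$. We use three standard facts \cite[Chapters 1 and 3]{CS}.
\begin{itemize}
\item[--] If $\kappa=0$, then $\D$ is flat.
\item[--] The lowest nonzero $\kappa_j$ is a cocycle for the Lie algebra differential $\partial$.
\item[--] Adding $\psi(\theta+\eta)$ to $\varpi$, with $\psi\in\m^*\otimes\p$ of degree $j\geq1$, adds $\partial\psi$ to $\kappa_j$ and does not change the lower components.
\end{itemize}

\begin{lemma}\label{low}
Let $\m$ be basic and $m\geq7$. A cocycle in $\Lambda^2\m^*\otimes\p$ that vanishes on $\Lambda^2W$ is zero. In particular, there are no nonzero cocycles of degree $\geq3$.
\end{lemma}
\begin{proof}
The cocycle condition on $\Lambda^3W$ and Lemma \ref{mono}(1) show that it vanishes on $V\otimes W$. The condition on $V\otimes\Lambda^2W$ then shows that it vanishes on $\Lambda^2V$.
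\end{proof}

The \emph{torsion} $\kappa_1$ has components $T\colon\Lambda^2W\to W$ and $S\colon V\otimes W\to V$. It is a cocycle if and only if
\begin{equation}\label{coc}
\cyc\big([T(x,y),w]+S([x,y],w)\big)=0.
\end{equation}
The coboundary of $\psi=(\chi,\rho)\in V^*\otimes W+W^*\otimes\g_0$ is
\begin{equation}\label{cob}
T(x,y)=\rho_xy-\rho_yx-\chi([x,y]),\qquad S(v,x)=[\chi(v),x]-\rho_xv.
\end{equation}
Suppose that $S=0$. Differentiating the equation for $d\eta$ and restricting to $\D$ gives the Bianchi identity
\begin{equation}\label{bianchi}
\cyc T(T(x,y),w)=\cyc\big(\dot T_x(y,w)+R(x,y)w+A_{[x,y]}w\big).
\end{equation}
Up to signs, $\dot T$ is the covariant derivative of $T$, and $R\colon\Lambda^2W\to\g_0$ and $A\colon V\to\End W$ are components of $\kappa_2$.

\section{The torsion.}\label{s3}
In this section $\m$ is basic and $n\geq12$. A tensor is \emph{spinorial} if it lies in a sum of spin or half-spin submodules. Let $\T$ be the space of spinorial $T$ that satisfy \eqref{coc} with $S=0$. Let $\T_0\subset\T$ be the subspace of coboundaries.

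For $X\in\End W$ and a $2$-form $\alpha$, put $X\cdot\alpha=\alpha(X\cdot,\cdot)+\alpha(\cdot,X\cdot)$. For $u,v\in V$ and $z,z'\in Z$, the Clifford relations of $\tilde\m$ give
\[
(\beta_uz)\cdot\omega_v=-2(u,v)z,\qquad(\beta_uz)\cdot z'=2(z,z')\omega_u.
\]
Let $v_a,v^a$ be dual bases of $V$. For $z\in Z$ and $w\in W$, define
\[
T_{z,w}(x,y)=z(x,y)w+\tfrac12\sum_a\big(\omega_{v_a}(w,x)\beta_{v^a}zy-\omega_{v_a}(w,y)\beta_{v^a}zx\big).
\]
The first relation shows that $T_{z,w}\in\T$. Let $\T_Z$ be the span of these tensors. The second relation shows that, for $T\in\T_Z$ and $z'\in Z$,
\begin{equation}\label{ideal}
\cyc z'(T(\cdot,\cdot),\cdot)\ \text{ lies in the ideal of $\Lambda W^*$ generated by }V\oplus Z.
\end{equation}

\begin{theorem}\label{torsion}
Suppose that $\m$ is anisotropic or that $n=12$. For every structure of type $\m$, one can locally choose $\varpi$ with $\kappa_1\in\T_Z$. In particular, if $Z=0$ one can arrange $\kappa_1=0$.
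\end{theorem}

The proof occupies the rest of the section.

\subsection{A normal form}
\begin{lemma}
Every cocycle of degree $1$ is cohomologous to an element of $\T$.
\end{lemma}
\begin{proof}
Grade by the first entry of the weight: $V=V_1+V_0+V_{-1}$ and $W=W_{1/2}+W_{-1/2}$. The bracket is a symplectic form on each $W_{\pm1/2}$, with values in the line $V_{\pm1}$.

A cochain with first entry $5/2$ is a map $S\colon V_{-1}\otimes W_{-1/2}\to V_1$. If it is a cocycle, it vanishes by \eqref{coc} on $\Lambda^3W_{-1/2}$.

A cocycle with first entry $3/2$ has components $T\colon\Lambda^2W_{-1/2}\to W_{1/2}$ and
\[
V_{-1}\otimes W_{1/2}\to V_1,\qquad V_0\otimes W_{-1/2}\to V_1,\qquad V_{-1}\otimes W_{-1/2}\to V_0.
\]
By \eqref{cob}, we can remove the first of these three with $\chi\colon V_{-1}\to W_{1/2}$. We can remove the second with a map $\rho$ from $W_{-1/2}$ to $V_1\wedge V_0\subset\so(V)$. Now \eqref{coc} on $\Lambda^2W_{-1/2}\otimes W_{1/2}$ gives $T=0$, and on $\Lambda^3W_{-1/2}$ it gives $S=0$.

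So the cohomology is a sum of spin or half-spin modules, and we may take $(T,S)$ spinorial. All highest weights in $W^*\otimes S^2_0V$ have first entry at least $3/2$. Hence each $S(\cdot,x)$ is conformal, and a spinorial $\rho$ removes $S$.
\end{proof}

Thus we may assume $\kappa_1=T\in\T$, so that $\dot T\in W^*\otimes\T$. Call $T\in\T^\C$ \emph{admissible} if it satisfies \eqref{bianchi} for some $\dot T\in W^*\otimes\T^\C$, $R$ and $A$. Fix the value $T$ of the torsion at a point. Changing $\varpi$ shows that all elements of $T+\T_0$ are admissible. Admissibility is an algebraic condition, so the same holds for $T+\T_0^\C$. It suffices to prove that $T\in\T_0+\T_Z$.

\subsection{The top component}
Put $k=\lfloor(n-1)/2\rfloor\geq5$. A \emph{frame} consists of dually paired isotropic vectors $e_1,\dots,e_k$ and $e_1^*,\dots,e_k^*$ in $V^\C$, and a unit vector $v_0$ orthogonal to them. Let $V'$ be their span. For even $n$, let $v_1$ be a unit vector orthogonal to $V'$. The frames form an irreducible variety, homogeneous under $\mathrm{SO}(V^\C)$.

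A frame gives an identification
\[
W^\C=\Lambda\otimes F,\qquad\Lambda=\Lambda(\xi_1,\dots,\xi_k),
\]
in which $e_iv_0$ acts as multiplication by $\xi_i$. Here $F=\C f$ if $n\equiv5,6,7$. If $n\equiv0,4$, then $F=\C f_++\C f_-$ and $W^\pm=\Lambda\otimes f_\pm$. We say that $f$ is \emph{paired} with $f$, and $f_\pm$ with $f_\mp$. Among the first $k$ places, the monomial $\xi_I\otimes f$ has the sign $+$ exactly at those in $I$.

Let $\Ttop$ be the component of $T$ whose weight has its first $k$ entries equal to $\frac12$. Since $T$ is spinorial, $\Ttop$ is annihilated by $\mathfrak{sl}(k)$ and by all $e_i\wedge v_0$. Therefore
\[
\Ttop(x\otimes f,y\otimes f')=(x\wedge y)\otimes t_{p,q}(f,f')\qquad(x\in\Lambda^p,\ y\in\Lambda^q,\ p+q\leq k)
\]
for bilinear maps $t_{p,q}\colon F\times F\to F$. Skew-symmetry and invariance under $e_i\wedge v_0$ give
\begin{equation}\label{rec}
\begin{aligned}
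t_{p,q}(f,f')&=-(-1)^{pq}\,t_{q,p}(f',f),\\
t_{p,q}&=t_{p+1,q}+(-1)^p\,t_{p,q+1}\qquad(p+q<k).
\end{aligned}
\end{equation}
For basis vectors of $F$, let $t_{p,q}(f,f';f'')$ be the coefficient in $t_{p,q}(f,f')$ of the basis vector paired with $f''$.

\begin{lemma}\label{rel}
\begin{enumerate}
\item If $p,q,r\geq1$ and $p+q+r=k+1$, then $t_{p,q}(f,f';f'')=0$ if and only if $t_{q,r}(f',f'';f)=0$.
\item Let $T$ be admissible, $p,q,r\geq2$ and $p+q+r\leq k$. Then
\begin{multline*}
t_{p+q,r}(t_{p,q}(f,f'),f'')\pm t_{q+r,p}(t_{q,r}(f',f''),f)\\
\pm t_{r+p,q}(t_{r,p}(f'',f),f')=0.
\end{multline*}
We denote this equation by $J(p,q,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $x=\xi_I\otimes f$, $y=\xi_{I'}\otimes f'$ and $w=\xi_{I''}\otimes f''$, of degrees $p,q,r$.

For (1), let the three sets cover $\{1,\dots,k\}$, the only overlap being $I\cap I''=\{j\}$. Then $\Ttop(w,x)=0$. The scalar product of \eqref{coc} with $e_j^*$ relates the two coefficients by a nonzero factor.

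For (2), let the sets be disjoint. Take the component of \eqref{bianchi} whose weight has its first $k$ entries equal to $1$. On the left, only $\Ttop$ contributes. On the right, $\dot T_x\in\T^\C$ would have the entry $3/2$ at the places of $I$, so it vanishes. The element $R(x,y)\in\g_0$ would have $p+q\geq4$ nonzero entries, so it vanishes too. Finally $[x,y]=0$, because $x$ and $y$ agree at the places of $I''$. The cyclic permutations vanish in the same way.
\end{proof}

We also need some coboundaries. For $\lambda\in W^*$ put $\chi(v)=\beta_v\lambda$. The map $v\mapsto[\chi(v),x]$ is conformal, so it is induced by some $\rho_x\in\so(V)+\R E$. By \eqref{cob} we obtain $T_\lambda=\partial(\chi,\rho)\in\T_0$.

Let $\lambda\in F^*$, extended by zero to positive degrees in $\Lambda$. Then $T_\lambda$ equals its top component. We have $\rho_x=0$ in degrees $\geq3$, while $\rho_{\xi_i\xi_j\otimes f}$ is a fixed nonzero multiple of $\lambda(f)\,e_i\wedge e_j$. Thus, if $k\geq7$,
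\begin{equation}\label{gauge}
T_\lambda\ \text{ has }\ t_{2,3}(f,f')=c_0\,\lambda(f)f'\quad\text{with }c_0\neq0.
\end{equation}

\subsection{Solving the quadratic equations}
Consider numbers $\sigma_{p,q}$, for $p,q\geq2$ and $p+q\leq k$, that satisfy \eqref{rec} and are not all zero. Their \emph{order} $L$ is the least $p+q$ with $\sigma_{p,q}\neq0$. Since $\sigma_{2,2}=0$, we have $L\geq5$. By the recursion, all $\sigma_{p,L-p}$ are equal up to sign, hence nonzero.

\begin{lemma}\label{pascal}
\begin{enumerate}
\item Let $L'$ be the least $p+q$ such that $\sigma_{p,q}\neq0$ with $p,q$ even, and suppose $L'+2\leq k$. Then $\sigma_{p,L'-p}\neq0$ for all even $p$, and $\sigma_{2,L'}\neq0$.
\item Suppose that $L$ is odd and $L+2\leq k$. If one of $\sigma_{2,L-1}$ and $\sigma_{3,L-2}$ vanishes, then $\sigma_{2,L}\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying the recursion twice gives $\sigma_{p,q}=\sigma_{p+2,q}+\sigma_{p,q+2}$. Let $a_{i,j}$ be an array with $a_{i,j}=a_{i+1,j}+a_{i,j+1}$ that vanishes for $i+j<\ell$, and put $c=a_{1,\ell-1}$. Then $a_{i,\ell-i}=(-1)^{i-1}c$. The alternating sum of the recursions with $i+j=\ell$ gives
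\begin{equation}\label{tele}
(\ell-1)c=a_{1,\ell}+(-1)^\ell a_{\ell,1}.
\end{equation}

For (1), take $a_{i,j}=\sigma_{2i,2j}$ and $L'=2\ell$. This array is skew, so $\ell$ is odd. Hence \eqref{tele} reads $2\sigma_{2,L'}=(\ell-1)c\neq0$.

For (2), take $a_{i,j}=\sigma_{2i,2j+1}$ and $L=2\ell+1$. By \eqref{rec}, $a_{i,j}-a_{j,i}=\sigma_{2i,2j}$. This vanishes for $i+j=\ell$, so $\ell$ is even. Hence \eqref{tele} reads
\[
2\sigma_{2,L}=(\ell-1)c+\sigma_{2,L-1}.
\]
Moreover $\sigma_{2,L-1}+\sigma_{3,L-2}=c$. Under either hypothesis, $2\sigma_{2,L}$ equals $(\ell-1)c$ or $\ell c$.
\end{proof}

Call $t_{p,q}$ \emph{interior} if $p,q\geq2$ and $p+q\leq k-1$.

\begin{proposition}\label{interior}
Under the hypotheses of Theorem \ref{torsion}, for every frame we can add some $T_\lambda$ to $T$ so that all interior $t_{p,q}$ vanish.
\end{proposition}
\begin{proof}
\emph{Case $\dim F=1$.} Write $t_{p,q}(f,f)=\sigma_{p,q}f$. If $k=6$, then $\sigma_{3,2}$ vanishes with $\sigma_{2,2}$, by Lemma \ref{rel}(1), and we are done. Otherwise $k\geq7$, and by \eqref{gauge} we arrange $\sigma_{2,3}=0$.

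Suppose the order satisfies $L\leq k-1$; note that $L\geq6$. Since $\sigma_{L-2,2}\neq0$, Lemma \ref{rel}(1) gives $\sigma_{2,k+1-L}\neq0$. Hence $k+3-L\geq L$, and so $k\geq L+3$.

The last two terms of $J(3,L-3,2)$ vanish by the minimality of $L$. Therefore $\sigma_{2,L}=0$. By Lemma \ref{pascal}, $L$ is odd and $\sigma_{2,L-1}\neq0$, so $L'=L+1$. Now $J(4,L-3,2)$ gives $\sigma_{2,L+1}=0$, which contradicts Lemma \ref{pascal}(1).

\smallskip
\emph{Case $\dim F=2$.} Here $k$ is odd. Write
\[
t_{p,q}(f_\pm,f_\pm)=a^\pm_{p,q}f_\pm+b^\pm_{p,q}f_\mp.
\]
The arrays $a^\pm$ and $b^\pm$ satisfy \eqref{rec}. By Lemma \ref{rel}(1), the interior $t_{p,q}(f_+,f_-)$ vanish as soon as the interior $a^\pm_{p,q}$ do. This settles $k=5$, where only $t_{2,2}$ is interior. Let $k\geq7$.

For a suitable orientation, the last entry of the weight of $\xi_I\otimes f_\pm$ is $\pm(-1)^{|I|}/2$. The last entries of the weights of $T$ are $\pm\frac12$. It follows that
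\[
a^\pm_{p,q}=0\ \text{ for $p,q$ odd},\qquad b^\pm_{p,q}=0\ \text{ for $p,q$ even}.
\]
It also follows that $a^+$ and $b^+$ belong to components of $\Ttop$ with opposite last entries, and likewise $a^-$ and $b^-$. Each of the two components satisfies $J(p,q,r)$ on its own: take the part of the equation with last entry $\pm1$. So the scalar arrays $a^\pm$ satisfy $J(p,q,r)$.

By \eqref{gauge} we arrange $a^\pm_{2,3}=0$. Suppose that $a=a^\pm$ has order $L\leq k-1$. Then $L\geq6$ and $a_{3,L-3}\neq0$, so $L$ is odd and $L\leq k-2$. Equation $J(3,L-3,2)$ gives $a_{2,L}=0$. Since $a_{3,L-2}=0$, this contradicts Lemma \ref{pascal}(2). Thus the interior $a^\pm_{p,q}$ and $t_{p,q}(f_+,f_-)$ vanish.

It remains to treat $b^\pm$, and here we use anisotropy. These arrays are unchanged by adding $T_\lambda$: the generator of $\h_0^\C$ that acts by $\pm1$ on $W^\pm$ has eigenvalues $\pm3$ on them and $\pm1$ on the $T_\lambda$. Complex conjugation fixes $T$, permutes the frames and exchanges $W^+$ with $W^-$. Suppose an interior $b^\pm_{p,q}$ is nonzero for some frame. Then, for a generic frame, $b^+$ and $b^-$ have the same order $L\leq k-1$.

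Since $b^+_{2,L-2}\neq0$, the order $L$ is odd, so $L\leq k-2$. Equation $J(2,L-2,2)$ on $(f_+,f_+,f_-)$ reads $b^+_{2,L-2}\,b^-_{L,2}=0$. But $b^-_{2,L-1}=0$, so $b^-_{2,L}\neq0$ by Lemma \ref{pascal}(2). This is a contradiction.
\end{proof}

\subsection{The remaining coefficients}
\begin{proof}[Proof of Theorem \ref{torsion}]
Fix a frame and assume that the interior $t_{p,q}$ vanish. We show that $\Ttop\in\T_0^\C+\T_Z^\C$.

By \eqref{rec}, $t_{1,q}=(-1)^qt_{1,2}$ for $2\leq q\leq k-2$. Let $\Pi$ be the parity operator of $\Lambda$. The $\so(V')$-invariant bilinear forms on $W^\C$ are the maps $\omega_{v_0}(\Pi\otimes C)$ with $C\in\End F$. So for each $f\in F$ there is such a form $z$ with
\[
\Ttop(\xi_i\otimes f,y)=X_iy,\qquad X_i=\beta_{e_i}z,
\]
for all $y$ of degree between $2$ and $k-2$.

We claim that $z\in Z^\C$. Choose monomials $y,y'$ of degrees $\geq2$ whose index sets partition the complement of $\{i\}$. Then $\Ttop(y,y')=0$, and \eqref{coc} gives $(X_i\cdot\omega_v)(y,y')=0$ for all $v$. We apply this to two vectors.
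\begin{itemize}
\item[--] For $v_0$ we have $X_i\cdot\omega_{v_0}=\omega_{v_0}\beta_{e_i}(z+z^T)$. This has the form $\omega_{e_i}(\Pi\otimes C')$ with $C'\in\End F$. Its vanishing on $y,y'$, for all choices of their $F$-factors, forces $C'=0$. So $z$ is skew.
\item[--] For even $n$, the map $u\mapsto(\beta_uz)\cdot\omega_{v_1}$ on $V'$ is $\so(V')$-equivariant. Since $V'$ occurs once in $\End\Lambda$, this map is $u\mapsto\omega_u(1\otimes C'')$. Again $C''=0$. So $\omega_{v_1}\beta_{e_i}z+z\beta_{e_i}\omega_{v_1}=0$, which says that $z$ is invariant under $e_i\wedge v_1$. This element and $\so(V')$ generate $\so(V^\C)$.
\end{itemize}
The claim follows.

Now take $w=\xi_1\cdots\xi_k\otimes f'$. The tensor $T_{z,w}$ equals its top component and has no interior coefficients. In the degrees above, $T_{z,w}(\xi_i\otimes f,\cdot)$ is a nonzero multiple of $\beta_{e_i}z$ if $f$ is paired with $f'$, and is zero otherwise. Subtracting such tensors, we arrange $t_{1,2}=0$. Then $t_{1,1}=0$ by \eqref{rec}. The $t_{p,q}$ with $p,q\geq1$ and $p+q=k$ vanish by Lemma \ref{rel}(1). Hence $t_{p,q}=0$ for all $p,q\geq1$.

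By \eqref{rec}, $t_{0,q}(f,\cdot)=H_f\in\End F$ is now independent of $q$. Apply \eqref{coc} to $1\otimes f$ and two complementary monomials of positive degree. As before we get $H_f\cdot\omega_v=0$ for $v=v_0$, and for $v=v_1$ when $n$ is even. Since $H_f$ commutes with $\so(V')$, it lies in $\h_0^\C$. Define $\rho_{1\otimes f}=H_f$, and $\rho=0$ in positive degrees. Subtracting $\partial\rho$ leaves at most $t_{0,0}$, which then vanishes by \eqref{rec}.

Thus the image of $T$ in $\T/(\T_0+\T_Z)$ has zero top component for every frame. This quotient is a sum of spin or half-spin modules, whose duals are spanned by the translates of their extremal weight vectors. So the image is zero. A linear choice of primitives for the $\T_0$-part gives the required smooth change of $\varpi$.
\end{proof}

\section{Classification of torsion-free structures.}\label{s4}
\subsection{The rigid cases}
\begin{theorem}\label{flat}
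Let $\m$ be basic, with $n\equiv6,7,0$ and $n\geq7$. Suppose that $n\neq15$, and that $\m$ is anisotropic or $n=8$. Then $\m$ is rigid.
\end{theorem}
\begin{proof}
For $n=7,8,14$, the algebra $\m^\C$ is the negative part of a gradation of $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_8$ respectively \cite[Table 1]{AS}. These simple algebras are the prolongations, and $H^2(\m,\g)$ vanishes in positive degrees \cite[\S5]{Y}. Flatness follows from Tanaka's theory \cite{T2}.

Let $n\geq16$. By Theorem \ref{torsion} we may assume $\kappa_1=0$. Then \eqref{bianchi} becomes
\begin{equation}\label{lin}
\cyc\big(R(x,y)w+A_{[x,y]}w\big)=0.
\end{equation}
We claim that every solution has $R(x,y)=0$ for monomials $x,y$ agreeing at two or more places.

We may assume that $(R,A)$ is a weight vector. Then $R(x,y)$ has a weight $\alpha$, which we may take to be a root or zero. Choose a set $P$ of two places containing the support of $\alpha$. For $n\equiv6$, where $m\geq11$, take three places instead. Choose the signs of a monomial $w$ by $(*)$ on six places outside $P$, and arbitrarily on the other places outside $P$.

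Whatever the signs of $w$ on $P$, we have $[w,x]=[w,y]=0$. The weight $\alpha+\wt w-\wt x$ of $R(y,w)$ has at least three nonzero entries, so $R(y,w)=0$. Likewise $R(w,x)=0$. Hence \eqref{lin} gives $R(x,y)w=0$.

If $\alpha$ is a root, its root vector is nonzero on one of these $w$, so $R(x,y)=0$. If $\alpha=0$, then $R(x,y)$ acts on $w$ by a linear combination of the entries of $\wt w$, the constant $1$ and, for $n\equiv0$, the chirality of $w$. Varying the signs on $P$, and then varying $P$, shows that all coefficients vanish. The claim is proved.

The solutions of \eqref{lin} form an $\so(V)$-module. By Lemma \ref{mono}(2), $R$ therefore factors through the bracket. So a change of $\varphi$ by a term linear in $\theta$ makes $R=0$. Lemma \ref{low} now gives $\kappa=0$.
\end{proof}

\subsection{The case $\dim V=15$}
Let $(n,s)=(15,s)$ with $s\equiv7$. Then $W$ is a real half-spin module for $\so(V\oplus\R)$, where the added direction is positive. The spinor construction of $\mathrm E_8$ \cite{A} makes $\so(V\oplus\R)+W$ a Lie algebra. The two signs of the bracket on $W$ give two real forms, possibly isomorphic, with groups $G_\pm$.

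The subspace $W$ defines a structure of type $\m$ on $G_\pm/\mathrm{Spin}(V)$. It is not flat, because $\mathrm E_8$ does not embed in $\g=\p$. Its curvature has $\kappa_1=0$ and $R=\pm R_0$, where $R_0\colon\Lambda^2W\to\so(V)$ is equivariant and nonzero.

\begin{theorem}\label{e8}
For $n=15$ and $s\equiv7$, every structure of type $\m$ on a connected manifold is flat or locally isomorphic to one of the spaces $G_\pm/\mathrm{Spin}(V)$.
\end{theorem}
\begin{proof}
Again we may assume $\kappa_1=0$. Let $K$ be the kernel of the bracket; as a module, $K=\Lambda^2V+\Lambda^5V+\Lambda^6V$. We first show that $R|_K$ is invariant for every solution of \eqref{lin}.

Let $R,x,y,\alpha$ be as in the previous proof; now $m=7$. If $\alpha$ is zero or a short root, that proof applies with $P$ a single place. Let $\alpha$ be a long root with support $P$, and give $w$ the signs opposite to those of $\alpha$ on $P$. Suppose that $x$ and $y$ differ at $d$ of the other five places. On these five, $w$ can be made to disagree with $y$ three times, and with $x$ three times if $d$ is even or twice if $d$ is odd. The previous argument gives $R(x,y)=0$ if $d$ is even, or if $w$ agrees with $x$ at a place of $P$. The same holds with $x$ and $y$ exchanged. Thus:
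\begin{quote}
$(**)$ If $R(x,y)\neq0$, then $\alpha$ is long, both $x$ and $y$ have the signs of $\alpha$ on $P$, and they agree at an even number of other places.
\end{quote}

Suppose that $R|_K$ is a highest weight vector of weight $\mu\neq0$. It commutes with positive root vectors, so it is nonzero on a lowest weight vector of $K$. Hence $R(x,y)\neq0$ for a pair as in $(**)$. As $\mu=\alpha-\wt x-\wt y$ is dominant, we have $1\notin P$, and both $x$ and $y$ have the sign $-$ at place $1$. Pick $i\in P$ and let $\gamma$ be the positive root with entries $1$ at place $1$ and $-\alpha_i$ at place $i$. For its root vector $X_\gamma$,
\[
0\neq[X_\gamma,R(x,y)]=R(X_\gamma x,y)+R(x,X_\gamma y).
\]
Each pair on the right agrees at two or more places. It disagrees at place $1$, which is in the support of $\alpha+\gamma$. So both terms vanish by $(**)$, a contradiction.

Therefore $R|_K$ is invariant. After a change of $\varphi$ we have $R=hR_0$ for a function $h$. The next Bianchi identity gives $\cyc(\nabla_xh)R_0(y,w)=0$ for mutually commuting $x,y,w$. Here $\nabla h$ is $dh$ plus a nonzero constant times $h\varphi_E$, and $\varphi_E$ is the $E$-component of $\varphi$.

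Given a monomial $x$, choose $y,w$ that agree with each other at exactly two places, and each of which agrees with $x$ at three or more. Then only the term $(\nabla_xh)R_0(y,w)$ survives, and $R_0(y,w)\neq0$. So $\nabla h=0$ on $\D$. Since $\D$ is bracket generating, $h$ vanishes everywhere or nowhere. If $h=0$, the structure is flat by Lemma \ref{low}.

Otherwise rescale the coframe so that $h=\pm1$. Then $\varphi_E$ vanishes on $\D$. So does $d\varphi_E$, being the $E$-component of $R$. Hence $\varphi_E=0$, and $\varpi$ takes values in $V+W+\so(V)$, the Lie algebra of $G_\pm$. Compute its curvature with the bracket of that algebra. This curvature vanishes on $\Lambda^2W$, and its lowest component is a $\partial$-cocycle. By Lemma \ref{low} it is zero. So $\varpi$ integrates to a local isomorphism with $G_\pm/\mathrm{Spin}(V)$.
\end{proof}

\section{The cases $\dim V\equiv4,5$.}\label{s5}
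Let $\m$ be basic with $n\equiv4,5$, and let $\tilde\m=(V\oplus Z)+W$ be as in Lemma \ref{ext}. Denote by $(\tilde\N,\tilde\D)$ its flat model. Its prolongation $\tilde\g$ is the algebra of germs of infinitesimal automorphisms at the origin $o$ \cite{T1}.

Call a subalgebra $\fa\subset\tilde\g$ \emph{transversal} if evaluation at $o$ maps it isomorphically onto $Z\subset T_o\tilde\N/\tilde\D_o$. Then $\tilde\D$ projects to a distribution on the local orbit space $\tilde\N/\fa$. Its Levi form is that of $\tilde\D$ modulo the values of $\fa$. Near $o$, these values span a subspace of $\tilde V$ isometric to $Z$. By Witt's theorem, the quotient is a structure of type $\m$.

\begin{theorem}\label{quot}
Let $n\geq12$, and suppose that $\m$ is anisotropic or $n=12$. Every germ of structure of type $\m$ is isomorphic to $\tilde\N/\fa$ for a transversal subalgebra $\fa$. Two such quotients are isomorphic if and only if the subalgebras are conjugate under a local automorphism of $\tilde\N$ fixing $o$.

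The algebra $\tilde\g$ is a real form of $\mathrm E_8$ for $n=12,13$. It equals $\tilde\m+\so(\tilde V)+\R E$ for $n\geq20$.
\end{theorem}
\begin{proof}
Choose $\varpi$ as in Theorem \ref{torsion}. Adjoin to the algebra $\Omega(M)$ of differential forms the components of a formal $Z$-valued $1$-form $\zeta$. Filter the resulting algebra by giving $\eta$ degree $1$ and $\theta,\zeta$ degree $2$. We claim that $d$ extends uniquely so that $d^2=0$ and
\begin{equation}\label{zeta}
d\zeta=-\tfrac12[\eta,\eta]_Z+(\text{terms of degree}\geq3).
\end{equation}

For any extension of this form, the leading part of $d$ is the differential of $\Lambda\tilde\m^*$. The identity $d(d^2\zeta)=d^2(d\zeta)$ shows that the leading term of $d^2\zeta$ is a $3$-cocycle. If it is exact, a correction of $d\zeta$ in the same degree removes it.

In degree $3$ it is exact by \eqref{ideal}, and because $\g_0$ preserves $Z$. In degrees $4,5,6$ it is exact by Lemma \ref{mono}(3), applied to $\tilde\m$. This proves existence. The leading term of the difference of two solutions is a $2$-cocycle of degree $\geq3$, so the same lemma proves uniqueness.

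The extended complex defines a transitive Lie algebroid on $M$. Locally, such an algebroid is the Atiyah algebroid of a trivial principal bundle $\tilde M=M\times H$ \cite[Chapter 8]{Ma}. So $\theta,\zeta,\eta$ become an $H$-invariant coframe on $\tilde M$. By \eqref{zeta}, $\ker(\theta,\zeta)$ is an invariant structure of type $\tilde\m$, and it projects onto $\D$. It is flat by Theorem \ref{flat}. In a flat chart adapted to the coframe at the base point, the Lie algebra of $H$ is a transversal subalgebra, with quotient $M$.

Conversely, let $M=\tilde\N/\fa$, and pull back $\theta,\eta$ to $\tilde\N$. The Levi forms of $\tilde\D$ orthogonal to $V$ are $\so(V)$-invariant, so they span $Z$. Hence there is an $\fa$-invariant form $\zeta$ that vanishes on $\tilde\D$ and satisfies \eqref{zeta}. By uniqueness, an isomorphism of two quotients lifts to their Atiyah algebroids, preserving $\tilde\D$. It therefore lifts to an equivariant local automorphism of $\tilde\N$ fixing $o$.

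For $\dim\tilde V=14$, the prolongation was identified in the proof of Theorem \ref{flat}. For $\dim\tilde V\geq22$, an element of $\tilde\g_1$ is a pair $(\chi,\rho)$ whose coboundary \eqref{cob} vanishes. Then $\omega_v\chi(v)=0$ for null $v$, so $\chi(v)=\beta_v\lambda$ for some $\lambda\in W^*$. As $\h_0=0$, the coboundary is $T_\lambda$. The map $\lambda\mapsto T_\lambda$ is nonzero by \eqref{gauge}, hence injective. So $\tilde\g_1=0$.
\end{proof}

In particular, these structures are real analytic in suitable coordinates, and their germs depend on finitely many constants.

\section{The $N=1$ classification.}\label{s6}
We first construct non-flat structures in all the remaining cases.

\begin{proposition}\label{ex1}
Let $\m$ be an extended translation algebra with $N=1$ and $n\geq5$. If $(n,s)\not\equiv(7,7),(0,0),(0,6)$, then $\m$ is not rigid.
\end{proposition}
\begin{proof}
We look for $J\in\End W$ with $J^2=\pm1$, commuting or anticommuting with $V$, such that $z=b(J\cdot,\cdot)$ is skew. Then $\hat V=V\oplus\R z$ defines a Clifford system $\hat\m$, with $z$ non-null and orthogonal to $V$. Indeed, $(v-tJ)(v+tJ)$ is a scalar in the commuting case, and $(v+tJ)^2$ is a scalar in the other.

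If $b$ is skew, take $J=1$. If $b$ is symmetric and $n\equiv1,2$ modulo $4$, take $J=\vol$. Let $b$ be symmetric and $n\equiv0,3$ modulo $4$, so that $\vol$ is self-adjoint. Consider the commutant of $\Cl(V)$ in $\End W$.
\begin{itemize}
\item[--] If it is $\mathbb H$, it contains a skew-adjoint imaginary unit $J$.
\item[--] If it is $\C=\R[\vol]$, the operators anticommuting with $V$ form a complex line. The adjoint acts antilinearly on this line, so the line contains a skew-adjoint $J\neq0$. Its square is a nonzero real scalar.
\item[--] If it is $\R$, then $W^\C$ is irreducible. By \cite{AC}, $(n,s)$ is then one of the three excluded pairs.
\end{itemize}

For $n=5$ we proceed differently. If $\dim W=4$, then $V$ is a hyperplane in $\Lambda^2W^*$, nondegenerate for the Pfaffian. Being of type $\m$ is thus an open condition. Distributions of rank $4$ on $\R^9$ depend on $20$ functions and diffeomorphisms on $9$, so a generic one is not flat. If $\dim W=8$, then $Z^\C$ is the space of symmetric $2\times2$ matrices, and we take for $z$ a real non-null traceless element. Then $W^\C$ is the sum of the two half-spin modules of $\so(\hat V)$.

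Choose orthonormal $u_1,\dots,u_4\in V$ with $\prod(u_i,u_i)=1$, and put $Y=u_1u_2+u_3u_4\in\so(V)$. This element is semisimple. Its kernel $W^Y$ is an eigenspace of the involution $u_1u_2u_3u_4$, of dimension $\frac12\dim W$. Its kernel $\hat V^Y$ has dimension $n-3$ and contains $z$. The form $z$ is nondegenerate on $W^Y$. So $[W^Y,W^Y]$ is a nonzero $\so(\hat V^Y)$-submodule of $\hat V^Y$, and it equals $\hat V^Y$ for $n\geq6$. This also holds for $n=5$, where each half-spin module contributes one of the two null lines.

Let $M$ be the local quotient of the flat model of $\hat\m$ by the symmetry $z+Y$. It carries a structure of type $\m$. Both $Y$ and the nilpotent algebra $W^Y+\hat V^Y$ commute with $z+Y$, so they induce symmetries of $M$.

Suppose that $M$ is flat. Its local symmetry algebra is then transitive, and it is finite dimensional by \cite[Theorem 2.4]{AS}. Since $z\in[W^Y,W^Y]$, Lie's theorem shows that $z$ acts nilpotently on this algebra. But $z=-Y$ on $M$, and $Y$ vanishes at the origin with nonzero semisimple linear part. The tangent space at the origin is a quotient of the symmetry algebra, so this is impossible.
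\end{proof}

\begin{proposition}\label{ex2}
If $N=1$, $(n,s)\equiv(0,0)$ and $n\geq16$, there is a non-flat left-invariant structure of type $\m$ on a nilpotent Lie group of step $3$.
\end{proposition}
\begin{proof}
The subspaces $W^\pm$ are real. It suffices to find a nonzero $T\colon\Lambda^2W^+\to W^-$ with $\cyc[T(x,y),w]=0$ on $W^+$. Indeed, adding $T$ to the bracket of $\m$ then gives a Lie algebra of step $3$. The left-invariant distribution $W$ on its group has type $\m$ and torsion $\pm T$. This torsion is not a coboundary, because $\vol$ acts on it with eigenvalue $\pm3$, and on $1$-cochains of degree $1$ with eigenvalues $\pm1$.

The condition on $T$ is linear, so we may complexify. Identify $W^+$ and $W^-$ with the odd and even parts of $\Lambda(\xi_1,\dots,\xi_m)$, where $V$ acts by the operators $\xi_j$ and $\partial/\partial\xi_j$. For $x\in W^-$ and $y\in W^+$, the number $([x,y],v)$ is the top coefficient of $x^t\wedge(v\cdot y)$, where $t$ denotes reversal. Consider
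\[
Q=\cyc(2X_1-X_2-X_3)^{m/2-1}.
\]
This polynomial is symmetric and translation invariant. It is nonzero, since $m\geq8$. For $i+j+l=m/2-1$, put $u(2i+1,2j+1,2l+1)=\partial_1^i\partial_2^j\partial_3^lQ$. Define
\[
T(x,y)=(-1)^{(p+q)/2}\,u(p,q,m+1-p-q)\,x\wedge y\qquad(x\in\Lambda^p,\ y\in\Lambda^q).
\]
Let $w$ have degree $r$. For $v=\partial/\partial\xi_j$, only $p+q+r=m+1$ matters. The cyclic sum is then $u(p,q,r)\,\partial(x\wedge y\wedge w)/\partial\xi_j=0$. For $v=\xi_j$, only $p+q+r=m-1$ matters. The cyclic sum is then a multiple of
\[
u(p+2,q,r)+u(p,q+2,r)+u(p,q,r+2),
\]
which vanishes by translation invariance.
\end{proof}

\begin{theorem}\label{main}
Let $\m$ be an extended translation algebra with $N=1$ and $n\geq5$. Every extended Poincar\'e structure of type $\m$ is flat if and only if one of the following holds:
\begin{itemize}
\item[--] $(n,s)\equiv(7,7)$ and $n\neq15$;
\item[--] $(n,s)\equiv(0,6)$;
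\item[--] $n=8$ and $s\equiv0$.
\end{itemize}
\end{theorem}
\begin{proof}
The listed algebras are rigid by Theorem \ref{flat}. All others admit non-flat structures, by Propositions \ref{ex1} and \ref{ex2} and the examples $G_\pm/\mathrm{Spin}(V)$.
\end{proof}

\begin{remark}
For $(n,s)\equiv(0,6)$ and $n\geq16$ we have $\g=\p$ by \cite[Theorem 5.2]{AS}. The tensor in Proposition \ref{ex2} shows that $H^2(\m,\g)$ is nonzero in degree $1$. So these algebras are rigid although the usual cohomological criterion fails.
\end{remark}

\begin{corollary}
An algebra of Heisenberg type with irreducible Clifford module and center of dimension $n\geq5$ is rigid if and only if $n=8$, or $n\equiv7$ and $n\neq15$.
\end{corollary}
\begin{proof}
This is the case $s=n$ of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{BGRV}
\bibitem[A]{A} J.~F. Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago Press, 1996.
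\bibitem[Af]{Af} C. Afeltra, \emph{Geometric structures arising from the deformation of groups of Heisenberg type}, arXiv:2601.06526.
\bibitem[AC]{AC} D.~V. Alekseevsky, V. Cort\'es, \emph{Classification of $N$-(super)-extended Poincar\'e algebras and bilinear invariants of the spinor representation of $\mathrm{Spin}(p,q)$}, Comm. Math. Phys. 183 (1997), 477--510.
\bibitem[AS]{AS} A. Altomani, A. Santi, \emph{Tanaka structures modeled on extended Poincar\'e algebras}, arXiv:1201.0555. Numbering refers to the version of January 2012.
\bibitem[BGRV]{BGRV} F. Baudoin, E. Grong, L. Rizzi, G. Vega-Molino, \emph{H-type foliations}, Differential Geom. Appl. 85 (2022), 101952.
\bibitem[B]{B} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).
\bibitem[CaS]{CaS} M. Cahen, L. Schwachh\"ofer, \emph{Special symplectic connections}, J. Differential Geom. 83 (2009), 229--271.
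\bibitem[CS]{CS} A. \v Cap, J. Slov\'ak, \emph{Parabolic geometries I}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.
\bibitem[C]{C} V. Cort\'es, \emph{A new construction of homogeneous quaternionic manifolds and related geometric structures}, Mem. Amer. Math. Soc. 147 (2000).
\bibitem[K]{K} A. Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. 258 (1980), 147--153.
\bibitem[KT]{KT} A. Kaplan, A. Tiraboschi, \emph{Automorphisms of non-singular nilpotent Lie algebras}, J. Lie Theory 23 (2013), 1085--1100.
\bibitem[Ma]{Ma} K. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge University Press, 2005.
\bibitem[Mi]{Mi} D.~V. Millionschikov, \emph{Graded filiform Lie algebras and symplectic nilmanifolds}, arXiv:math/0205042.
\bibitem[MS]{MS} A. Moroianu, U. Semmelmann, \emph{Clifford structures on Riemannian manifolds}, Adv. Math. 228 (2011), 940--967.
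\bibitem[T1]{T1} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.
\bibitem[T2]{T2} N. Tanaka, \emph{On the equivalence problems associated with simple graded Lie algebras}, Hokkaido Math. J. 8 (1979), 23--84.
\bibitem[Y]{Y} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.
\end{thebibliography}
\end{document}
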